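\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfk}{\mathsf{k}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfx}{\mathsf{x}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\sfn}{\mathsf{n}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Edges, triangles and tetrahedra in the convex hulls\\ of Bordiga and K3 surfaces}
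\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the algebraic boundary of the convex hull of a general compact real Bordiga surface. It consists of an irreducible hypersurface of degree $81$, possibly a second one of degree $384$, and up to sixteen hyperplanes. Its degree is $81$ or one of $465,\ldots,481$. All these values occur, and $481$ is an upper bound for every smooth Bordiga surface. This completes and corrects a theorem of Meroni, Ranestad and Sinn. The degrees come from closed formulae that also apply to general complete intersections in fourspace. For sextic K3 surfaces they give $141$ and $2370$.
\end{abstract}

\section{Introduction}

The boundary of the convex hull of a sufficiently general surface in $\R^4$ is filled by edges, triangles and tetrahedra with vertices on the surface. When the surface $X$ is algebraic, the Zariski closure of this boundary is a hypersurface $\partial_a(\conv X)$, the \emph{algebraic boundary} \cite{Sinn}. Ranestad and Sturmfels \cite{RSvar} showed that its components are found among the duals of the varieties $X^{[k]}$ of $k$-tangent hyperplanes. For space curves they also gave the degrees \cite{RScurve}. For surfaces one has to compute the degrees of these duals, and then decide which of them bound the real convex hull.

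Meroni, Ranestad and Sinn \cite{MRS} did this for the Veronese and Del Pezzo surfaces of degree $4$. In degree $6$ their result is partial. For the Bordiga surface given by five general pairs of conjugate points in the plane, \cite[Theorem 4.10]{MRS} states that the algebraic boundary lies in the union of two dual varieties. One has degree $384$, computed from Pandharipande's genus formula \cite{Pan}, and the degree of the other is posed as an open problem. Other real forms of Bordiga surfaces and the degrees for sextic K3 surfaces are also left open there.

We settle these questions. The missing degree is $81$, and the corresponding hypersurface is irreducible and always part of the algebraic boundary. The hypersurface of degree $384$ may be present or absent. There can also be linear components, spanned by tetrahedral facets, so the inclusion in \cite[Theorem 4.10]{MRS} fails on a nonempty open set of surfaces. The number of facets can be any integer from $0$ to $16$. Altogether, the degrees attained by general compact real Bordiga surfaces are exactly
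\[
\deg\partial_a(\conv X)\in\{81\}\cup\{465,466,\ldots,481\}.
\]
The bound $481$ holds for all smooth compact real Bordiga surfaces, with no assumption of genericity or on the real form. These results make up Theorem~\ref{thm:bordiga}.

On the complex side we prove closed formulae for the degrees of $(X^{[2]})^*$ and $(X^{[3]})^*$, valid whenever the hyperplane sections of $X$ unfold their singularities versally (Theorem~\ref{thm:formulae}). We verify this hypothesis for general Bordiga surfaces and for general complete intersections of degree at least $6$. For a general sextic K3 surface, the nonlinear components have degrees $141$ and $2370$ (Theorem~\ref{thm:k3}). In that case we do not determine the possible numbers of facets.

The degrees of the varieties $X^{[k]}$ themselves are known from work of Vainsencher \cite{Vai}, Kleiman and Piene \cite{KP}, and Kazarian \cite{Kaz}. Our use of bundles of principal parts on a blow up of $X\times X$ follows the first two. The description of generic convex hulls by the singularities of their supporting hyperplanes goes back to Zakalyukin \cite{Zak}, and the translation to plane quartics is that of \cite{MRS}.

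\subsection{Setting}

Let $X\subset\PP^4$ be a smooth irreducible surface that spans $\PP^4$, and let $V$ be the space of linear forms. For $u\in\PP(V)=(\PP^4)^*$ we write $C_u=u^\perp\cap X$. The variety $X^{[k]}$ is the closure of the set of $u$ for which $C_u$ has $k$ linearly independent singular points. We denote by $\delta_k$ the sum of the degrees of those duals of components of $X^{[k]}$ that are hypersurfaces. With $H$ the hyperplane class and $K$ the canonical class, put
\[
\sfd=H^2,\quad \sfk=HK,\quad \sfs=K^2,\quad \sfx=c_2(X),\qquad
\sfm=3\sfd+\sfk,\quad \sfn=3\sfd+2\sfk+\sfx .
\]
The number $\sfn$ is the degree of the dual hypersurface $X^*$. Table~\ref{table} lists the values that we need.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c||c|c|c|c|c|c||c|c}
\textbf{surface} & $\sfd$ & $\sfk$ & $\sfs$ & $\sfx$ & $\sfm$ & $\sfn$ & $\delta_2$ & $\delta_3$\\ \hline\hline
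Del Pezzo & $4$ & $-4$ & $4$ & $8$ & $8$ & $12$ & $10$ & $0$\\ \hline
Bordiga & $6$ & $-2$ & $-1$ & $13$ & $16$ & $27$ & $81$ & $464$\\ \hline
K3 & $6$ & $0$ & $0$ & $24$ & $18$ & $42$ & $141$ & $2370$
\end{tabular}
\caption{The output of Theorem~\ref{thm:formulae}. The entries $10$, $0$ and $464$ agree with the values found by other methods in \cite{MRS}.}
\label{table}
\end{table}

We call a real surface \emph{compact} if $X(\R)$ is nonempty and contained in an affine chart $\R^4$. Then $\conv X$ is the convex hull of $X(\R)$ in that chart. The word \emph{general} refers to a nonempty Zariski open set of parameters. Open sets of real parameters are meant in the Euclidean topology.

\paragraph{Curve singularities.}
Let $C$ be a reduced curve on a smooth surface, with local equation $f$ and Jacobian ideal $J(f)$. We write $T^1(C)=\bigoplus_p\OO_p/((f)+J(f))$ and $\tau(C)=\dim T^1(C)$. The curve is \emph{$k$-nodal} if it has $k$ nodes and no other singularities. The equisingularity ideals define a quotient module $T^{es}(C)$ of $T^1(C)$, of length $\tau^{es}(C)$. We use two standard facts, see \cite{DH} and \cite[Section II.2]{GLS}.
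\begin{itemize}
\item[(E1)] If $\tau^{es}(C)\le4$, then all singularities of $C$ are of type $A_1,\ldots,A_4$ or $D_4$, and $T^{es}(C)=T^1(C)$.
\item[(E2)] The base of an algebraic family of such reduced curves is a finite union of smooth strata along which the family is equisingular. The Kodaira--Spencer map to $T^{es}(C)$ vanishes on the tangent space to the stratum.
\end{itemize}

\section{Versal surfaces}

We call $X$ \emph{versal} if every $C_u$ is reduced and the restriction map $V\to T^1(C_u)$ is surjective. Since $u$ lies in the kernel, this forces $\tau(C_u)\le4$. Near the singular points of $C_u$, the family of hyperplane sections is then pulled back by a submersion from the product of their semiuniversal deformations, up to coordinate changes and units. The same holds over $\R$ when $X$ and $u$ are real. Throughout this section $X$ is versal.

\subsection[The complex picture]{The $\C$omplex picture}

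By versality, the singular points of any $C_u$ are linearly independent, and the $k$-nodal sections are dense in $X^{[k]}$. At a $k$-nodal section, $X^{[k]}$ is smooth of dimension $4-k$, and its tangent space consists of the hyperplanes through the nodes. The dual of a component $Y$ is therefore swept out by the spans of the nodes. By biduality $Y^*$ determines $Y$, and if $Y^*$ is a hypersurface, then its general point comes from a single $u$. Hence
\begin{equation}\label{eq:count}
\delta_k=\#\{u \mid C_u \text{ is $k$-nodal and the span of its nodes meets a fixed general line}\}.
\end{equation}

\subsubsection{The degree for k=2}

Let $\widetilde X$ be the blow up of $X\times X$ along the diagonal, with exceptional divisor $D$. A point $z\in\widetilde X$ gives points $p,q\in X$ and a subscheme $Z$ of length two. Near $D$ we use coordinates $x,y$ on $X$, depending on $z$, in which
\[
p=(0,0),\qquad q=(\lambda,0),\qquad I_Z=(y,\,x(x-\lambda)),
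\]
where $\lambda$ is a local equation of $D$. The ring $\OO/I_Z^2$ has the basis $1,x,y,xy,x^2,x^2(x-\lambda)$. So the spaces $H^0(\OO_X(H)\otimes\OO/I_Z^2)$ form a vector bundle $\mathcal E$ of rank $6$ on $\widetilde X$. Let
\[
S=\{(z,u)\in\widetilde X\times\PP(V)\mid u\in I_Z^2\},
\]
and let $h$ be the hyperplane class of $\PP(V)$. Subscripts $1,2$ denote pullbacks along $p$ and $q$. We drop them in products with $D$.

\begin{lemma}\label{lem:numbers}
The scheme $S$ is smooth of dimension two and transversal to $D$. For divisor classes $\alpha,\beta$ on $X$, the intersection numbers on $S$ are
\begin{align*}
\alpha_1\beta_1&=(\sfn-7)\,\alpha\beta, &
\alpha_1\beta_2&=(\alpha M)(\beta M)-7\alpha\beta,\\
\alpha_1D&=\alpha(25H+16K), &
D^2&=-15\sfd-35\sfk-17\sfs+5\sfx,\\
h\alpha_1&=\sfn\,\alpha M-\alpha(28H+13K), &
hD&=50\sfd+64\sfk+17\sfs+5\sfx,
\end{align*}
where $M=3H+K$. The same holds with the subscripts exchanged.
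\end{lemma}

\begin{proof}
The scheme $S$ is the zero scheme of a section of $\mathcal E\otimes\OO(h)$. Let $(z,u)\in S$ and let $f$ be a local equation of $C_u$. Varying $u$ shows that the image of the derivative of the section contains the image of $V$. Moving $Z$ along local vector fields shows that it contains the image of $J(f)$. If $z\in D$, all these motions are tangent to $D$. As $\OO/(I_Z^2+J(f))$ is a quotient of $T^1(C_u)$, the derivative is surjective. This proves the first assertion. It follows that $h^j[S]$ pushes forward to $c_{2+j}(\mathcal E)$.

Let $\mathcal P$ be the bundle of first order principal parts of $\OO_X(H)$. It has $c_1=M$, and its class $\gamma=c_2$ has degree $\sfn$. The kernel of $\mathcal E\to\mathcal P_1$ has the basis $xy,x^2,x^2(x-\lambda)$, so evaluation at $q$ maps it onto $\OO(H_2-2D)$. The kernel of this evaluation has the basis $xy,x^2(x-\lambda)$, with differentials $\lambda\,dy$ and $\lambda^2dx$ at $q$. It is thus the kernel of the map $\Omega_2(H_2-D)\to\OO_D(H_2-2D)$ that restricts covectors to the direction of $Z$. In the Grothendieck group we get
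\[
[\mathcal E]=[\mathcal P_1]+[\Omega_2(H_2-D)]+[\OO(H_2-3D)].
\]
Expanding the total Chern class gives
\begin{align*}
c_2(\mathcal E)&=\gamma_1+\gamma_2+M_1M_2-D(25H+9K)+7D^2,\\
c_3(\mathcal E)&=\gamma_1M_2+\gamma_2M_1-D\bigl(50H^2+36HK+4K^2+8c_2(X)\bigr)+D^2(28H+10K)-3D^3.
\end{align*}
Let $\omega$ be a class of complementary codimension on $X\times X$, with restriction $\omega_\Delta$ to the diagonal. On $\widetilde X$ we have $D\omega=0$, $D^2\omega=-\omega_\Delta$, $D^3\omega=K\omega_\Delta$ and $D^4=\sfx-\sfs$. These rules give the six numbers.
\end{proof}

The map $S\to X^{[2]}$ is finite, because $\tau\le4$, and it has degree two. The line spanned by $Z$ corresponds to a rank two quotient of $V$ with Chern roots $H_1$ and $H_2-D$. The lines meeting a fixed line have class $c_1^2-c_2$. By \eqref{eq:count} and Kleiman's transversality theorem,
\begin{equation}\label{eq:delta2}
2\delta_2=H_1^2+H_1(H_2-D)+(H_2-D)^2\qquad\text{on } S.
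\end{equation}

\subsubsection{The degree for k=3}

Let $\Gamma\subset S$ be the closure of the locus where $C_u$ is $3$-nodal.

\begin{lemma}\label{lem:gamma}
On $S$ we have $\Gamma\sim(\sfn-14)h-(7H+6K)_1-(7H+6K)_2+8D$.
\end{lemma}

\begin{proof}
Let $R_1\subset S$ be the closure of the locus where $p$ is a cusp and $q$ is a node, and define $R_2$ symmetrically. Outside $\Gamma$, $R_1$, $R_2$, $D$ and finitely many points, $C_u$ is $2$-nodal. Transversally to $R_i$ and to $D$, the degenerating nodes have the local models
\begin{equation}\label{eq:models}
y^2+x^3+\lambda x^2\qquad\text{and}\qquad y^2+(x^2-\lambda^2)^2,
\end{equation}
where $\lambda$ is a local equation of the divisor. The Hessian determinant of $u$ at $p$ vanishes to order one on $R_1$ and to order two on $D$, and similarly at $q$. Therefore
\[
R_i+2D\sim2(K_i+H_i+h).
\]

Let $\Delta$ be the equation of $X^*$. In the local models, $\Delta$ is a unit times the product of all critical values. The critical value near a node $p$ has differential proportional to the evaluation $\mathrm{ev}_p$. So the second derivative of $\Delta$ at a $2$-nodal section is the quadratic form $\rho\cdot\mathrm{ev}_p\,\mathrm{ev}_q$ on $V$, for a scalar $\rho$. Since $\mathrm{ev}_p\,\mathrm{ev}_q$ vanishes nowhere on $S$, the factor $\rho$ extends to a section of $\OO_S((\sfn-2)h-H_1-H_2)$.

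Locally $\rho$ is a unit times the product of the critical values other than those at $p$ and $q$. It vanishes simply on $\Gamma$. In \eqref{eq:models} the remaining critical values are $4\lambda^3/27$ and $\lambda^4$. Thus
\[
\Gamma+3R_1+3R_2+4D\sim(\sfn-2)h-H_1-H_2 .
\]
Eliminating $R_1$ and $R_2$ gives the claim.
\end{proof}

The normalization $\widehat\Gamma$ of $\Gamma$ parametrizes sections with three ordered nodes $p,q,r$, so it has degree six over $X^{[3]}$. On $\widehat\Gamma$ consider the evaluation map
\[
V\otimes\OO\longrightarrow p^*\OO(H)\oplus q^*\OO(H)\oplus r^*\OO(H).
\]
Its image is the pullback of the universal quotient on the Grassmannian of planes, and has degree $6\delta_3$ by \eqref{eq:count}. By symmetry the target has degree $3H_1\Gamma$. The cokernel is supported where nodes collide. Since $\tau\le4$, this happens in two ways.

\paragraph{(A): a node and a tacnode.} Let $N_{13}$ be the number of such sections. Over each lie three points of $\widehat\Gamma$, according to which two nodes collide. By \eqref{eq:models}, the cokernel has length one at each of them. The point at which $p$ and $q$ collide contributes one to $D\Gamma$.

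\paragraph{(B): a triple point.} Let $N_{D_4}$ be the number of such sections. Here $X^{[3]}$ is smooth, with local model $xy(x+y-\lambda)$ and nodes $(0,0),(\lambda,0),(0,\lambda)$. There are six points of $\widehat\Gamma$ over each section. At each of them the cokernel has length two, and the contribution to $D\Gamma$ is one.

\medskip
Hence $6\delta_3=3H_1\Gamma-3N_{13}-12N_{D_4}$, and we obtain
\begin{equation}\label{eq:delta3}
D\Gamma=N_{13}+6N_{D_4},\qquad 2\delta_3=H_1\Gamma-D\Gamma+2N_{D_4}.
\end{equation}
The triple points are the zeros on $X\times\PP(V)$ of the second order jet of $u$. They are transversal zeros by the argument of Lemma~\ref{lem:numbers}. So $N_{D_4}$ is the second Chern number of the second order principal parts of $\OO_X(H)$. Together with Lemmas~\ref{lem:numbers} and~\ref{lem:gamma} this gives
\begin{equation}\label{eq:three}
\begin{aligned}
N_{D_4}&=15\sfd+20\sfk+5\sfs+5\sfx,\\
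H_1\Gamma&=(\sfn-14)(\sfn\sfm-35\sfd-19\sfk)-\sfm(21\sfd+25\sfk+6\sfs)+200\sfd+128\sfk,\\
D\Gamma&=(\sfn-14)(50\sfd+64\sfk+17\sfs+5\sfx)-470\sfd-804\sfk-328\sfs+40\sfx.
\end{aligned}
\end{equation}
Substituting into \eqref{eq:delta2} and \eqref{eq:delta3} proves the following theorem.

\begin{theorem}\label{thm:formulae}
For every versal surface $X\subset\PP^4$,
\begin{align*}
2\delta_2&=2\sfd\sfn+\sfm^2-111\sfd-83\sfk-17\sfs+5\sfx,\\
2\delta_3&=(\sfn-14)(\sfn\sfm-85\sfd-83\sfk-17\sfs-5\sfx)-\sfm(21\sfd+25\sfk+6\sfs)\\
&\qquad+700\sfd+972\sfk+338\sfs-30\sfx.
\end{align*}
\end{theorem}

\subsection[The real picture]{The $\R$eal picture}

Let $X$ be real and compact. A \emph{$k$-nodal support} is a real $u$ that is nonnegative on $X(\R)\subset\R^4$ and for which $C_u$ is $k$-nodal with all nodes real.

\begin{proposition}\label{prop:real}
Let $X$ be a compact real versal surface.
\begin{enumerate}
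\item Every proper exposed face of $\conv X$ is a simplex. If one of them has at least $k$ vertices, then there is a $k$-nodal support.
\item Let $Y$ run over the components of $X^{[k]}$, $2\le k\le4$, that contain a $k$-nodal support. Then $\partial_a(\conv X)$ is the union of those $Y^*$ that are hypersurfaces.
\item There is a $2$-nodal support.
\end{enumerate}
\end{proposition}

\begin{proof}
The face exposed by $u\ge0$ is the convex hull of the real zeros of $u$ on $X$. They are singular points of $C_u$, hence linearly independent. A nonnegative germ with $\tau\le4$ has the form $y^2+x^2$ or $y^2+x^4$. Choose $k$ of the zeros. By versality we can perturb $u$ so as to add $\varepsilon x^2$ at the chosen zeros, add $\varepsilon$ at the other real zeros, and smooth the nonreal singularities. For small $\varepsilon>0$ the result is a $k$-nodal support. This proves (1).

Choosing all the zeros shows that every proper exposed face is a limit of simplices exposed by nodal supports. So the boundary lies in the union of $X$ and the varieties $Y^*$. Its Zariski closure has pure dimension three \cite{Sinn}, which gives one inclusion in (2). Conversely, let $u\in Y$ be a $k$-nodal support. All real points of $Y$ near $u$ are $k$-nodal supports. Together with the interior points of their simplices, they form a nonempty open set of smooth real points of the conormal variety of $Y$. Such a set is Zariski dense, so $Y^*\subset\partial_a(\conv X)$. Finally, (3) follows from (1) and (2) because the boundary is nonempty.
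\end{proof}

\section{Bordiga}

A Bordiga surface is the blow up of $\PP^2$ in ten distinct points $p_1,\ldots,p_{10}$, embedded in $\PP^4$ by the complete linear system of $H=4L-\sum E_i$. Here $L$ is the class of a line, and the exceptional curves $E_i$ become lines in $\PP^4$. We identify $V$ with the space of quartics through the base points $p_i$, and write $Q_u$ for the plane quartic corresponding to $C_u$. Since $H$ is ample, no four base points are collinear, and no conic contains all ten.

\subsection[The complex picture]{The $\C$omplex picture}

\begin{proposition}\label{prop:bversal}
A general Bordiga surface is versal. If exactly $j$ base points are singular on $Q_u$, then $\tau(C_u)=\tau(Q_u)+j$.
\end{proposition}

\begin{proof}
Quartics restrict surjectively to every scheme of length at most five. By (E2), an equisingular stratum of reduced quartics therefore has codimension at least $\min(\tau^{es},5)$ in $\PP^{14}$. The nonreduced quartics have codimension seven. Consider pairs $(Q,p)$, where $Q$ lies in a given stratum and $p$ consists of ten distinct points of $Q$, exactly $j$ of them singular. These pairs form a variety of dimension at most $24-\min(\tau^{es},5)-j$. By (E1), for general $p\in(\PP^2)^{10}$ every quartic $Q=\{f=0\}$ through $p$ is reduced and has $\tau(Q)+j\le4$. In particular, a singular base point has type $A_n$ with $n\le3$.

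Since quartics surject onto $T^1(Q)$, the pairs of the same type as $(Q,p)$ form a smooth variety of dimension $24-\tau(Q)-j$. Its projection to $(\PP^2)^{10}$ is a submersion over a general $p$. The kernel of the differential is $W/\C f$, where $W$ consists of the quartics $g$ with
\[
g\in(f)+\mm J(f)\ \text{ at the base points},\qquad g\in(f)+J(f)\ \text{ elsewhere}.
\]
Here $\mm$ is the maximal ideal. Hence $\dim W=5-\tau(Q)-j$.

It remains to see that $W$ is the kernel of $V\to T^1(C_u)$ and that $\tau(C_u)=\tau(Q)+j$. Only the singular base points need attention. There we may take $f=y^2-x^{n+1}$. In the chart $y=xw$ of the blow up, $C_u$ has the equation $x(w^2-x^{n-1})$. For $n=1,2,3$ this gives two nodes, a tacnode, and a triple point, with total Tjurina number $n+1$. The Tjurina ideals are
\[
(x,\,w^2-1),\qquad (xw,\,w^2-2x),\qquad (xw,\,w^2-3x^2).
\]
In each case $g/x$ lies in this ideal if and only if $g\in(x^{n+1},xy,y^2)=(f)+\mm J(f)$.
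\end{proof}

For a splitting $\{I,I^c\}$ of the ten indices into two sets of five, let $C_I$ and $C_{I^c}$ be the conics through the corresponding points. Let $T_I\subset(\PP^2)^{10}$ be the closure of the locus where they are smooth and tangent to each other.

\begin{lemma}\label{lem:walls}
The variety $T_I$ is an irreducible hypersurface. At its general point, $C_J$ and $C_{J^c}$ are smooth and transversal for every other splitting $\{J,J^c\}$.
\end{lemma}

\begin{proof}
Tangent pairs form an irreducible hypersurface among pairs of smooth conics. The map $p\mapsto(C_I,C_{I^c})$ is smooth with irreducible fibers, so $T_I$ is an irreducible hypersurface. For the second claim one example suffices. The sets $I\cap J$, $I\cap J^c$, $I^c\cap J$, $I^c\cap J^c$ have at most four elements each. Start from two tangent conics $C_I,C_{I^c}$ and two general conics $C_J,C_{J^c}$, and pick the points from the four corresponding intersections.
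\end{proof}

For $k=2,3$, let $Y_k\subset X^{[k]}$ be the closure of the set of $u$ such that $Q_u$ is irreducible, $k$-nodal, and smooth at the base points. This variety is called $X^{[k]}_{(B)}$ in \cite{MRS}. The case $k=3$ of the next statement appears in \cite[Proposition 4.8]{MRS}. Our argument covers both cases.

\begin{proposition}\label{prop:bcomplex}
For a general Bordiga surface, $Y_2$ and $Y_3$ are irreducible. Their duals are hypersurfaces of degrees $81$ and $384$.
\end{proposition}

\begin{proof}
Consider pairs $(Q,Z)$, where $Z$ is a set of $k$ linearly independent points of $\PP^2$ and $Q$ is a quartic singular along $Z$. They form a projective bundle over an irreducible base, and the general $Q$ is irreducible. Adding ten smooth points of $Q$ gives a smooth irreducible variety $\mathcal W$. The general fiber of $\mathcal W\to(\PP^2)^{10}$ is smooth, and by versality it is birational to $Y_k$. Let $G$ be the fundamental group of a sufficiently small Zariski open subset of $(\PP^2)^{10}$. It acts transitively on the set $\Pi$ of components of this fiber.

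For each splitting, the quartic $C_I\cup C_{I^c}$ with any $k$ of its four nodes is a point of the fiber. We get a $G$-equivariant map
\[
\pi_I\colon\{k\text{-subsets of }C_I\cap C_{I^c}\}\longrightarrow\Pi,
\]
which is surjective by transitivity. Fix two different splittings $I,J$. Let $G_J$ be the normal subgroup of $G$ fixing each point of $C_J\cap C_{J^c}$. It acts trivially on $\Pi$, because $\pi_J$ is surjective. By Lemma~\ref{lem:walls}, it contains a loop around $T_I$, and this loop acts on $C_I\cap C_{I^c}$ as a transposition.

The group $G$ acts on $C_I\cap C_{I^c}$ as $S_4$, because pairs of conics with ordered intersection points form an irreducible variety. A normal subgroup of $S_4$ containing a transposition is $S_4$. So $G_J$ is transitive on the source of $\pi_I$, and $\Pi$ is a single point.

By Proposition~\ref{prop:bversal}, the other components of $X^{[2]}$ are the ten planes of hyperplanes containing some $E_i$. Their duals are lines, so Theorem~\ref{thm:formulae} gives $\deg Y_2^*=\delta_2=81$. The other components of $X^{[3]}$ are $55$ lines, and ten plane curves whose duals have degree $8$ by \cite[Theorem 4.5]{MRS}. Thus $\deg Y_3^*=464-80=384$.
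\end{proof}

\subsection[The real picture]{The $\R$eal picture}

We first describe all real forms, without assuming genericity.

\begin{proposition}\label{prop:forms}
Every smooth real Bordiga surface is the blow up of the real projective plane in a set of ten points that is stable under conjugation. It is compact if and only if none of these points is real.
\end{proposition}

\begin{proof}
We have $K+H=L$, and the line bundle $\omega_X(1)$ is defined over $\R$. Its three-dimensional space of real sections defines the blow down to $\PP^2$ over $\R$. If $p_i$ is real, then $E_i$ is a real line, and it meets every real hyperplane in a real point.

Suppose the base points are $p_1,\bar p_1,\ldots,p_5,\bar p_5$, all nonreal. Then $X(\R)=\PP^2(\R)$. For each of the $32$ choices $\sigma$ of one point from every pair, let $C_\sigma=\{c_\sigma=0\}$ be the conic through the chosen points. The quartic $c_\sigma\bar c_\sigma$ lies in $V$ and is nonnegative. We claim that the sum of these quartics has no real zero, so that it can serve as the hyperplane at infinity.

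Otherwise some real point $z$ lies on every $C_\sigma$. Assume first that a line $\ell$ through $z$ contains base points from two different pairs, say $p_1$ and $p_2$. It contains at most one more base point, so after relabeling it misses $p_3,p_4,\bar p_4,p_5,\bar p_5$. The four conics whose choice includes $p_1,p_2,p_3$ all contain $\ell$. This forces $p_3,p_4,\bar p_4,p_5,\bar p_5$ to be collinear, which is impossible. So there is no such line. Two conics whose choices differ in one pair then share five points, no four of them collinear, and hence coincide. Thus all base points lie on one conic, which is again impossible.
\end{proof}

From now on the base points are five nonreal conjugate pairs, which we call a \emph{configuration}. Supporting hyperplanes correspond to nonnegative quartics in $V$ with a real zero. The conics $C_\sigma$ fall into $16$ conjugate pairs. We define
\begin{equation}\label{eq:t}
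t=\#\bigl\{\{C_\sigma,\overline{C}_\sigma\}\;\big|\; C_\sigma\cap\overline{C}_\sigma\text{ consists of four real points}\bigr\}.
\end{equation}

\begin{lemma}\label{lem:supports}
For a general configuration, every $2$-nodal support lies in $Y_2$ and every $3$-nodal support lies in $Y_3$. The $4$-nodal supports are the $t$ quartics $c_\sigma\bar c_\sigma$ counted in \eqref{eq:t}.
\end{lemma}

\begin{proof}
Let $u$ be a $k$-nodal support. The lines $E_i$ have no real points, so $Q_u$ is smooth at the base points. It is a $k$-nodal quartic whose only real points are its nodes. It is not the union of a line and an irreducible cubic, because the line would be real. For $k\le3$ it is therefore irreducible. For $k=4$ it is a union of two smooth conics. They are conjugate to each other, since the nodes are isolated real points. Neither contains both points of a pair, since these would be nonreal singularities. So $Q_u=C_\sigma\cup\overline{C}_\sigma$ for some $\sigma$. The converse is clear.
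\end{proof}

We now find out which cases occur, beginning with the two extremes.

\begin{example}[Sixteen tetrahedra]\label{ex:16}
The smooth conic
\[
C=\{(x_1^2-x_0^2)+i\,(x_2^2-x_0^2)=0\}
\]
meets its conjugate transversally in the four real points $[1:\pm1:\pm1]$. Let $p_1$ be a nonreal point of $C$, and let $p_2,\ldots,p_5$ be nonreal points very close to these four points. Their conjugates are close to the same four points. Hence all sixteen conics $C_\sigma$ whose choice includes $p_1$ are close to $C$, and each has four real points. So $t=16$ on a nonempty open set of configurations.
\end{example}

The other extreme occurs when the base points approach a conic without real points.

\begin{lemma}\label{lem:none}
There is a nonempty open set of configurations for which no nonzero nonnegative quartic through the base points has three or more real zeros.
\end{lemma}

\begin{proof}
Let $F_j$ be the space of real ternary forms of degree $j$, and let $q=x_0^2+x_1^2+x_2^2$. Fix a decomposition $F_4=qF_2\oplus U$. Fix zeros $v_1,\ldots,v_5\in\C^3$ of $q$ that define, with their conjugates, ten distinct points of $\PP^2$. By B\'ezout's theorem, no nonzero element of $U$ vanishes at all $v_i$.

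Choose $n\in\C^5=\R^{10}$ such that the system
\begin{equation}\label{eq:bad}
n_i\,\ell(v_i)^2+\ell(v_i)\,g'(v_i)=0\qquad(i=1,\ldots,5)
\end{equation}
has no solution with $0\ne\ell\in F_1$ and $g'\in F_3$. This is possible by a dimension count, in which $g'$ matters only in the seven-dimensional space $F_3/qF_1$. Lines $\ell$ that miss all $v_i$ exclude a set of $n$ of dimension at most $2+7$. Each of the five remaining lines passes through one $v_i$ and leaves that $n_i$ free, so it also excludes a set of dimension at most $9$.

For $\delta>0$, consider the configurations given by vectors $w_i$ with $|w_i-v_i|<\delta$ and $|q(w_i)/\varepsilon-n_i|<\delta$ for some $0<\varepsilon<\delta$. They form a nonempty open set. If the lemma fails, then there are sequences $\varepsilon_\nu\to0$ and $w_{i,\nu}\to v_i$ with $q(w_{i,\nu})/\varepsilon_\nu\to n_i$, and nonzero nonnegative quartics $f_\nu$ through the $w_{i,\nu}$ with three real zeros. Write
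\[
f_\nu=qc_\nu+\varepsilon_\nu g_\nu,\qquad c_\nu\in F_2,\ g_\nu\in U.
\]
After scaling and passing to a subsequence, $(c_\nu,g_\nu)\to(c,g)\ne0$ and the three zeros converge. Dividing $f_\nu(w_{i,\nu})=0$ by $\varepsilon_\nu$ gives in the limit
\begin{equation}\label{eq:limit}
n_i\,c(v_i)+g(v_i)=0\qquad(i=1,\ldots,5).
\end{equation}
Hence $c\neq0$. Also $c\ge0$, since $f_\nu\to qc$. If $c$ had rank at least two, then $qc$ would have at most one real zero, with positive definite Hessian. Then $f_\nu$ would have at most one real zero for large $\nu$. So $c=\ell^2$ with $0\ne\ell\in F_1$.

Choose coordinates $x,\ell,z$ such that $z\ne0$ at the limits of the three zeros. Completing the square gives $c_\nu=\ell_\nu^2+e_\nu(x,z)$ with $\ell_\nu\to\ell$ and $e_\nu\to0$. Put $\eta_\nu=\varepsilon_\nu+\|e_\nu\|$. Along a subsequence, $(e_\nu,\varepsilon_\nu)/\eta_\nu\to(e,\theta)\ne0$. In the coordinates $x$, $y=\ell_\nu$, $z$ we have
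\[
f_\nu=q_\nu y^2+\eta_\nu r_\nu,\qquad q_\nu\to q,\qquad r_\nu\to r=qe+\theta g.
\]
Set $z=1$. Let $x$ range over a thin complex neighborhood of a compact real interval containing the $x$-coordinates of the three limit points. There the equation $\partial_yf_\nu=0$ has a unique small solution $y=\varphi_\nu(x)$, which is holomorphic and uniformly $O(\eta_\nu)$. Therefore
\[
f_\nu(x,\varphi_\nu(x),1)/\eta_\nu\longrightarrow r(x,0,1)
\]
uniformly. The three zeros of $f_\nu$ are critical points, so they give three distinct multiple zeros of the left side. The right side is a polynomial of degree at most four. By Hurwitz's theorem it vanishes identically.

So $\ell$ divides $qe+\theta g$. This is impossible for $\theta=0$, since then $e(x,z)\ne0$. Hence $g\equiv\ell g'$ modulo $q$ for some $g'\in F_3$. Now \eqref{eq:limit} gives a solution of \eqref{eq:bad}, a contradiction.
\end{proof}

\begin{lemma}\label{lem:all}
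Each value $t=0,\ldots,16$ is taken on a nonempty open set of configurations. There is also a nonempty open set on which $t=0$ and some nonzero nonnegative quartic through the base points has at least three real zeros.
\end{lemma}

\begin{proof}
The tuples $(p_1,\ldots,p_5)$ form a connected manifold of dimension $20$. It is the real locus of $(\PP^2)^{10}$ for the conjugation that exchanges the two halves of the tuple. Remove the tuples where some $p_i$ is real, or where three base points from different pairs are collinear. On the rest, all $C_\sigma$ are smooth. The sixteen \emph{walls} are the loci where $C_\sigma$ and $\overline C_\sigma$ are not transversal. Remove also the intersections of two different walls, and the tuples where some $C_\sigma$ equals its conjugate or meets it in at most two points. All removed sets have real codimension at least two. For the intersections of walls, this is Lemma~\ref{lem:walls}. The remaining manifold is therefore connected.

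Off the walls, $t$ is locally constant. It is $16$ in Example~\ref{ex:16} and $0$ in Lemma~\ref{lem:none}. Join these two open sets by a path that meets the walls in finitely many points. Each such point lies on only one wall, so $t$ changes there by at most one. This proves the first claim.

Now take a point $b$ of the path at which $t$ changes between $1$ and $0$, and let $C=\{c=0\}$ be the conic responsible. At $b$ all points of $C\cap\overline C$ are real, being limits of real points. There are exactly three of them, say $z_1,z_2,z_3$. They are the real zeros of $f=c\bar c$.

The conic $C$ contains exactly five base points, and the only quartics through all ten that vanish on $C$ are the multiples of $f$. Restriction to $C$ maps the quartics through the base points to the sections of a line bundle of degree $8-5=3$ on $\PP^1$. The source has dimension at least five and the target has dimension four. So the source has dimension exactly five, and restriction is surjective. In particular, the space of quartics through the base points varies continuously near $b$. We view quartics as functions on $\PP^2(\R)$ by dividing by $(x_0^2+x_1^2+x_2^2)^2$. By surjectivity there are real quartics $g_1,g_2,g_3$ through the base points with $g_i(z_j)=\delta_{ij}$.

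Choose disjoint compact neighborhoods $U_j$ of $z_j$ on which $|g_i-\delta_{ij}|\le1/4$. Choose $\eta>0$ so small that $f_s=f+\sum s_ig_i$ is positive outside their interiors for all $s\in[-\eta,\eta]^3$. The continuous function $s\mapsto\min_{U_j}f_s$ is positive on the face $s_j=\eta$ of the cube and negative on the face $s_j=-\eta$. These strict inequalities persist when $b,f,g_1,g_2,g_3$ are slightly perturbed. By the Poincar\'e--Miranda theorem, the three minima then vanish simultaneously for some $s$. So every configuration near $b$ has a nonzero nonnegative quartic with at least three real zeros. A nonempty open set of these configurations has $t=0$.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{thm:bordiga}
Let $X\subset\PP^4$ be any smooth compact real Bordiga surface. Then its base points are five pairs of nonreal conjugate points, and
\[
\deg\partial_a(\conv X)\le481 .
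\]
Suppose that the five pairs are general, and let $0\le t\le16$ be as in \eqref{eq:t}.
\begin{itemize}
\item If all proper faces of $\conv X$ are points or edges, then $t=0$ and $\partial_a(\conv X)=Y_2^*$ is irreducible of degree $81$.
\item Otherwise $\conv X$ has exactly $t$ facets, all of them tetrahedra. If $\Lambda_1,\ldots,\Lambda_t$ are the hyperplanes they span, then the decomposition into irreducible components is
\[
\partial_a(\conv X)=Y_2^*\cup Y_3^*\cup\Lambda_1\cup\dots\cup\Lambda_t,
\qquad\text{of degree } 81+384+t .
\]
\end{itemize}
Each of the degrees $81,465,466,\ldots,481$ is attained by the general members of a nonempty open set of configurations.
\end{theorem}

\begin{proof}
The claim about the base points is Proposition~\ref{prop:forms}. For general pairs, $X$ is versal by Proposition~\ref{prop:bversal}. The two cases then follow from Propositions~\ref{prop:real} and~\ref{prop:bcomplex} and Lemma~\ref{lem:supports}. Lemma~\ref{lem:none} gives the degree $81$, and Lemma~\ref{lem:all} gives all the others.

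An arbitrary $X$ comes from a limit of general configurations. The five-dimensional spaces of quartics converge, and so do suitable real bases whose first element is positive. The resulting maps $\PP^2(\R)\to\R^4$ converge uniformly. Hence the convex hulls and their boundaries converge in the Hausdorff metric. Each approximating boundary lies in the zero set of a polynomial of degree at most $481$ and norm one. A limit of these polynomials is nonzero and vanishes on the boundary of $\conv X$.
\end{proof}

\begin{remark}
For general configurations, the inclusion $\partial_a(\conv X)\subset Y_2^*\cup Y_3^*$ of \cite[Theorem 4.10]{MRS} holds exactly when $t=0$. The argument in \cite[Section 4.2]{MRS} discards unions of two conics on the ground that their equations change sign. That step does not apply to two conjugate conics, whose product is a sum of two squares.
\end{remark}

\section{K3}

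Sextic K3 surfaces in $\PP^4$ are the complete intersections of type $(2,3)$. Versality is no harder to prove for other types, so we begin in that generality.

\subsection[The complex picture]{The $\C$omplex picture}

\begin{proposition}\label{prop:ci}
A general complete intersection $X=\{F=G=0\}\subset\PP^4$ of type $(a,b)$, with $2\le a\le b$ and $b\ge3$, is versal.
\end{proposition}

\begin{proof}
Let $B$ be the open set of pairs $(F,G)$ such that $X$ and $\{F=0\}$ are smooth and all hyperplane sections of $X$ are integral. It is nonempty by the Noether--Lefschetz theorem. Such an $X$ contains no line. For $C=C_u$, the module $T^1(C)$ is the cokernel of the Jacobian map $T_{u^\perp}|_C\to\OO_C(a)\oplus\OO_C(b)$. We claim that the variations of $(F,G)$ surject onto every quotient module $T'$ of $T^1(C)$ of length at most five.

The Hilbert function of a finite scheme increases strictly until it reaches the length. So a scheme of length at most five imposes independent conditions on forms of degree at least four, and also on cubics unless it is collinear of length five. The image $T''$ of $\OO_C(b)$ in $T'$ is $\OO_Z(b)$ for a subscheme $Z\subset X$ of length at most five. If $b=3$, the exceptional case would put a line on $X$. Hence the variations of $G$ surject onto $T''$.

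Next, $T'/T''=\OO_{Z'}(a)$, where $Z'$ lies in the singular scheme of $\{F=0\}\cap u^\perp$. That scheme is finite and cut out by forms of degree $a-1$. For $a=2$ it is at most a reduced point, and for $a=3$ it has no collinear subscheme of length three. In all cases the variations of $F$ surject onto $T'/T''$. This proves the claim.

Stratify $B\times\PP(V)$ as in (E2). Over a general point of $B$, each stratum maps submersively to $B$. There the tangent space of $B\times\PP(V)$ is spanned by that of the stratum and by $V/\C u$. By the claim and (E2), the four-dimensional space $V/\C u$ surjects onto every quotient module of $T^{es}(C)$ of length at most five. So $\tau^{es}(C)\le4$, and (E1) finishes the proof.
\end{proof}

Now let $X=Q\cap\{G=0\}$ be a general sextic K3 surface, with $Q$ a smooth quadric. Theorem~\ref{thm:formulae}, \eqref{eq:delta3} and \eqref{eq:three} give
\[
\delta_2=141,\qquad\delta_3=2370,\qquad N_{D_4}=210,\qquad N_{13}=8640 .
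\]
To identify the components of the algebraic boundary we need one more lemma.

\begin{lemma}\label{lem:k3irr}
The varieties $X^{[2]}$ and $X^{[3]}$ are irreducible.
\end{lemma}

\begin{proof}
Ciliberto and Dedieu \cite{CD} proved that the universal Severi varieties of $k$-nodal hyperplane sections of primitively polarized K3 surfaces of genus $g$ are irreducible for $3\le g\le11$, $g\ne10$. Here $g=4$. So as $X$ varies, monodromy permutes the components of $X^{[k]}$ transitively, and they contribute equally to $\delta_k$.

We show that monodromy is doubly transitive on the $210$ pairs $(u,p)$ for which $C_u$ has a triple point at $p$. Let $(u,p)$ and $(u',p')$ be two of them. Then $u\ne u'$, since $\tau\le4$. The section by the tangent hyperplane $T_pQ$ has multiplicity two at $p$, because a nondegenerate ternary quadratic form does not vanish on a plane. So $u^\perp\ne T_pQ$. Also $p\ne p'$, as otherwise the whole pencil of hyperplanes tangent at $p$ would give triple points. Finally, the line $pp'$ does not lie in the conic $R=Q\cap u^\perp\cap u'^\perp$, as otherwise it would lie in $X$.

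Fix $Q$. The quadruples $(u,p,u',p')$ with $p\in Q\cap u^\perp$ and $p'\in Q\cap u'^\perp$ that satisfy these open conditions form an irreducible variety. For each of them, the two triple points impose twelve linear conditions on the cubic $G$. It suffices to prove that these are always independent, since then the incidence variety is irreducible.

If $u(p')\ne0$, the cubics divisible by $u$ satisfy the conditions at $p$ and realize every $2$-jet at $p'$. As cubics realize every $2$-jet at $p$, we get independence. The case $u'(p)\ne0$ is symmetric. Otherwise $p,p'\in R$. They are smooth points of $R$, and lie on different components if $R$ is reducible. So the divisor $3p+3p'$ on $R$ imposes six independent conditions on cubics. The multiples of $u'$ realize the remaining three coefficients at $p$ without affecting $p'$, and the multiples of $u$ do the same at $p'$. This proves double transitivity.

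Each of the $210$ points is a smooth point of $X^{[3]}$. So the components of $X^{[3]}$ partition these points into blocks, which are nonempty by transitivity. By double transitivity, the number of components is $1$ or $210$. Since $210$ does not divide $2370$, it is $1$.

The curve $X^{[3]}$ lies on some component of $X^{[2]}$, hence by monodromy on all of them. At a $3$-nodal section $X^{[2]}$ has three branches. A loop in $X^{[3]}$ around a section with a node and a tacnode exchanges two of them, and such sections exist because $N_{13}>0$. So $X^{[2]}$ has at most two components. Since $141$ is odd, it has one.
\end{proof}

\subsection[The real picture]{The $\R$eal picture}

Propositions~\ref{prop:real} and~\ref{prop:ci} and Lemma~\ref{lem:k3irr} combine to the following statement.

\begin{theorem}\label{thm:k3}
Let $X\subset\PP^4$ be a general compact real K3 surface of degree $6$. Then $(X^{[2]})^*$ and $(X^{[3]})^*$ are irreducible hypersurfaces of degrees $141$ and $2370$. If all proper faces of $\conv X$ are points or edges, then $\partial_a(\conv X)=(X^{[2]})^*$. Otherwise $\partial_a(\conv X)$ is the union of both hypersurfaces and the hyperplanes spanned by the $t\ge0$ tetrahedral facets, and its degree is $2511+t$.
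\end{theorem}

\begin{example}
On the unit sphere in $\R^4$ we have $3\sqrt3\,x_1x_2x_3\le1$. So the surface cut out on the sphere by the cubic
\[
x_4=1-3\sqrt3\,x_1x_2x_3
\]
lies in the half-space $x_4\ge0$. It touches $x_4=0$ at the four vertices of a regular tetrahedron, and these are nondegenerate minima of $x_4$. As the vertices are affinely independent, the implicit function theorem shows that such a facet persists under small perturbations of the two equations. So there are general K3 surfaces with $t\ge1$, for which all three kinds of components appear.
\end{example}

\end{document}
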